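# Entanglement loss along Gaussian renormalization group flows: a monotonicity theorem for every region, dimension and temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper is written for readers coming from either quantum information theory (QIT) or field theory, so the tools are defined before they are used. The first part recalls how the information content of a region of a lattice field is computed. The second part proves that this content decreases along a large class of Gaussian renormalization group (RG) transformations.

The c-theorem suggests that information is lost along the RG. Its entropic versions concern intervals and balls. For general regions, entanglement loss has been supported by numerical evidence and solvable cases, even for a free scalar field.

We prove that the von Neumann entropy of every region of a free lattice scalar field is non-increasing in the mass, on every lattice and at every temperature. The same holds for every Rényi entropy of order $\alpha\ge 1/2$. In the ground state, the change of mass can be replaced by any positive-real function of the frequencies. The order $1/2$ is optimal: every smaller positive order fails on the ordinary square lattice, and so does majorization of the density matrices.

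We also obtain a rate of decrease, the monotonicity of the integer Rényi mutual information of separated regions, and an extension to the interacting $O(N)$ model at large $N$.

**Contents.** 1. Information content of a lattice field. 2. Entanglement loss along the RG. 3. Proof of the entanglement loss theorem. 4. The mass flow.

## 1. Information content of a lattice field

### 1.1 Coupled oscillators

A free scalar field on $n$ sites has the Hamiltonian

$$H=\tfrac12\left(p\cdot p+x\cdot\Omega^2x\right),\qquad \Omega=(K+m^2)^{1/2}. \tag{1}$$

Here $K$ is a real symmetric matrix with $K+m^2>0$, and $\Omega$ is the *frequency matrix*. The usual example is the lattice Laplacian. Unless we say so, we assume neither locality nor symmetry of $K$.

We consider the centred Gaussian states with no symmetrized $x$–$p$ correlations and with

$$X=\langle xx^T\rangle=\tfrac12G\Omega^{-1},\qquad P=\langle pp^T\rangle=\tfrac12G\Omega . \tag{2}$$

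The *occupation matrix* $G\ge1$ is real symmetric and commutes with $\Omega$. We denote this state by $\rho(\Omega,G)$. The ground state, with wave function proportional to $e^{-x\cdot\Omega x/2}$, has $G=1$. The thermal state at inverse temperature $\beta$ has $G=\coth(\beta\Omega/2)$.

### 1.2 Squeezing parameters

A *region* $A$ is any set of sites, and $\bar A$ is its complement. Subscripts denote blocks of matrices. The eigenvalues of $4X_AP_A$ are at least 1, so we can write them as

$$\cosh^2 2r_j,\qquad r_j\ge0,\quad j=1,\dots,|A|. \tag{3}$$

The $r_j$ are the *squeezing parameters* of the region. The reduced state $\rho_A$ is unitarily equivalent to a product of $|A|$ one-mode states. The $j$-th factor has eigenvalues $(1-q_j)q_j^k$ for $k\ge0$, where $q_j=\tanh^2r_j$ [1–3].

As an example, take two identical coupled oscillators in the ground state, with normal frequencies $\omega_+>\omega_-$. Each oscillator has $r=\frac14\log(\omega_+/\omega_-)$.

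For a general ground state, define

$$T=\Omega_A^{-1/2}\,\Omega_{A\bar A}\,\Omega_{\bar A}^{-1/2}. \tag{4}$$

Block inversion shows that $4X_AP_A=(\Omega^{-1})_A\Omega_A$ is similar to $(1-TT^T)^{-1}$. So the non-zero singular values of $T$ are the non-zero numbers $\tanh2r_j$. In particular, $A$ and $\bar A$ have the same non-zero squeezing parameters.

### 1.3 Rényi entropies

The Rényi entropy $S_\alpha(A)=(1-\alpha)^{-1}\log\operatorname{Tr}\rho_A^\alpha$ is a sum over the modes:

$$S_\alpha(A)=\sum_js_\alpha(r_j),\qquad s_\alpha(r)=\frac{\log\left(\cosh^{2\alpha}r-\sinh^{2\alpha}r\right)}{\alpha-1}. \tag{5}$$

The limit $\alpha\to1$ gives the von Neumann entropy. For a pure global state, $S_{1/2}$ is the logarithmic negativity and $S_\infty$ is the single-copy entanglement.

**Lemma 1.1 (Convexity).** *For $1/2\le\alpha\le\infty$, the function $s_\alpha$ is convex and non-decreasing, with $s_\alpha(0)=0$.*

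*Proof.* Put $\tanh r=e^{-y}$. Differentiating (5) gives

$$s_\alpha'(r)=\frac{2\alpha}{|\alpha-1|}\,\frac{\sinh(|\alpha-1|y)}{\sinh(\alpha y)}>0 .$$

The function $a\mapsto a\coth(ay)$ is increasing. Hence $s_\alpha'$ is non-increasing in $y$ when $|\alpha-1|\le\alpha$, that is, when $\alpha\ge1/2$. Since $y$ decreases with $r$, convexity follows. The cases $\alpha=1$ and $\alpha=\infty$ are limits. ∎

## 2. Entanglement loss along the RG

### 2.1 Earlier contributions from QIT

In 1986 Zamolodchikov found a function that decreases along two-dimensional RG flows [4]. Grazioso's review [5] discusses the reading of this function as an information content.

Casini and Huerta made that reading precise for intervals in 2004 and for disks in 2012 [6]. In 2017 Casini, Testé and Torroba reached balls in four spacetime dimensions [7]. In 2026 Kudler-Flam gave a rigorous form of the two-dimensional argument [8], and Rashkov examined its extension to higher dimensions [9]. These works allow interactions. They rely on Lorentz invariance and on round regions, and above four spacetime dimensions they do not order the universal term.

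A second line of research compares whole entropies at a fixed cutoff. In 2005 Latorre, Lütken, Rico and Vidal studied the monotonic loss of entropy in a spin chain. They also proposed a stronger *fine-grained* loss, in which the spectra of the density matrices are ordered by majorization [10]. Orús gave analytic results in one space dimension [11].

In 2006 Riera and Latorre verified entanglement loss numerically for balls, along the mass flow of a free scalar in several dimensions [12]. This is the work closest to ours. Katsinis and Pastras later developed an expansion at large mass [13].

In 2013 Swingle showed that no such law covers all RG flows, and that majorization fails for an interacting relativistic flow [14]. A theorem therefore has to select a class of flows. To our knowledge, monotonicity of the von Neumann entropy for arbitrary regions has not been proved even for (1).

### 2.2 Passive transformations

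We call $f:(0,\infty)\to(0,\infty)$ *passive* if it extends to a holomorphic map of the right half-plane into itself. These are the positive-real functions of network theory. By Cauer's representation [15],

$$f(z)=cz+\int_{[0,\infty)}\frac{z}{z^2+s^2}\,d\mu(s), \tag{6}$$

with $c\ge0$, $\mu\ge0$ and $\int(1+s^2)^{-1}d\mu<\infty$. Formula (6) extends $f$ to an odd holomorphic function on $\operatorname{Re}z\ne0$.

The maps $\Omega\mapsto f(\Omega)$ form a semigroup. It contains the following transformations.

- An increase of the mass, $f(z)=\sqrt{z^2+t}$ with $t\ge0$.
- A decrease of the dynamical exponent, $f(z)=z^\gamma$ with $0<\gamma\le1$.
- A smooth ultraviolet cutoff, $\Omega^2\mapsto\Omega^2/(1+\Omega^2/\Lambda^2)$.
- More generally, $\Omega^2\mapsto h(\Omega^2)$ for any positive operator monotone $h$. By Loewner's theorem $h$ maps $\mathbb C\setminus(-\infty,0]$ into itself, so $\sqrt{h(z^2)}$ is passive.

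### 2.3 Entanglement loss theorem

In words, a passive transformation cannot increase the information content of any region, provided that it does not raise the occupation of the normal modes.

**Theorem 2.1 (Entanglement loss).** *Let $\Omega>0$, let $f$ be passive, and let $1\le G'\le G$ both commute with $\Omega$. For any region $A$, let $r_j$ and $r_j'$ be its squeezing parameters in $\rho(\Omega,G)$ and in $\rho(f(\Omega),G')$. Then*

$$\sum_j\psi(r_j')\le\sum_j\psi(r_j) \tag{7}$$

*for every convex non-decreasing function $\psi$ on $[0,\infty)$. In particular, $S_\alpha(A)$ does not increase for any $\alpha\in[1/2,\infty]$.*

Inequality (7) is called *weak majorization*. It says that, for every $k$, the sum of the $k$ largest squeezing parameters does not increase.

**Corollary 2.2 (Mass flow).** *For the field (1) at any fixed temperature, including zero, $S_\alpha(A)$ is non-increasing in $m^2$ for every $K$, every region $A$ and every $\alpha\in[1/2,\infty]$. The same holds for finite regions of an infinite lattice, when $K\ge0$ is bounded and $m>0$.*

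*Proof.* Take $f(z)=\sqrt{z^2+t}$. Since $f(\omega)\ge\omega$, we have $\coth(\beta f(\Omega)/2)\le\coth(\beta\Omega/2)$, and Theorem 2.1 applies.

On an infinite lattice, compress $K$ to an increasing sequence of finite sets. The compressions are uniformly bounded and converge strongly, and so do continuous functions of them. The finite matrices $X_A$ and $P_A$ therefore converge, and the inequality passes to the limit. ∎

## 3. Proof of the entanglement loss theorem

The proof expresses entanglement as a distance between two matrices, and then shows that passive transformations contract this distance.

Several ingredients have precedents.

- The matrix $J$ below was used by Audenaert, Eisert, Plenio and Werner to compute the negativity [16].
- The distances are the invariant Finsler distances between positive matrices [17]. Their contraction is known for Riccati maps [18], and for operator monotone functions in the Thompson metric [19]. The function $\sqrt{z^2+t}$ belongs to neither class.
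- The factorization (10) is a form of the de Branges–Rovnyak kernel [20].
- The estimate drawn from it is of the kind proved by Ando, Horn and Johnson [21].

### 3.1 Entanglement as a distance

For positive definite $\Omega_0$ and $\Omega_1$, let $u_i(\Omega_0,\Omega_1)$ be the logarithms of the eigenvalues of $\Omega_0^{-1}\Omega_1$. Let $Z$ be the diagonal matrix equal to $+1$ on $A$ and $-1$ on $\bar A$.

**Lemma 3.1 (Distance formula).** *In the pure state $\rho(\Omega,1)$, every function $\psi$ with $\psi(0)=0$ satisfies*

$$\sum_{j=1}^{|A|}\psi(r_j)=\frac12\sum_{i=1}^n\psi\left(\tfrac14\left|u_i(\Omega,Z\Omega Z)\right|\right). \tag{8}$$

*Proof.* Let $J=\Omega^{-1}Z\Omega Z$. Then $J^{-1}=ZJZ$. So $(J+J^{-1})/2$, whose eigenvalues are $\cosh u_i$, is the block diagonal part of $J$.

Its block on $A$ is $2(\Omega^{-1})_A\Omega_A-1$, which by (3) has eigenvalues $\cosh4r_j$. The same holds on $\bar A$. Since the two regions have the same non-zero squeezing parameters, (8) follows. ∎

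### 3.2 Contraction lemma

To include mixed states we allow a sign matrix. Let $\sigma$ be real symmetric with $\sigma^2=1$, and define

$$\mathcal F(\Omega)=\sigma f(\sigma\Omega),$$

using the odd extension (6). For $\sigma=1$ this is $f(\Omega)$.

**Lemma 3.2 (Contraction).** *The map $\mathcal F$ preserves positive definiteness. For every convex non-decreasing $\psi$ and all $\Omega_0,\Omega_1>0$,*

$$\sum_i\psi\left(\left|u_i(\mathcal F(\Omega_0),\mathcal F(\Omega_1))\right|\right)\le\sum_i\psi\left(\left|u_i(\Omega_0,\Omega_1)\right|\right). \tag{9}$$

*Proof.* We compute the derivative of $\mathcal F$, factorize it, and integrate along a path.

*The derivative.* Diagonalize $\sigma$ and $\Omega$ by a common congruence:

$$\sigma=R^T\operatorname{sgn}(a)R,\qquad\Omega=R^T|a|R,$$

where $a$ is diagonal with non-zero real entries $a_i$. Since $\sigma=\sigma^{-1}$, we have $\sigma\Omega=R^{-1}aR$. Therefore $\mathcal F(\Omega)=R^T|f(a)|R$, which is positive definite and depends analytically on $\Omega$.

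Write a variation as $\dot\Omega=R^T|a|^{1/2}U|a|^{1/2}R$. The symmetric matrix $U$ has the same eigenvalues as $\Omega^{-1}\dot\Omega$. The divided-difference formula for the derivative of a matrix function gives

$$\dot{\mathcal F}=R^T|f(a)|^{1/2}\,(M\circ U)\,|f(a)|^{1/2}R,$$

where $\circ$ is the entrywise product and

$$M_{ij}=\frac{f(a_i)-f(a_j)}{a_i-a_j}\sqrt{\frac{a_i}{f(a_i)}}\sqrt{\frac{a_j}{f(a_j)}} .$$

When $a_i=a_j$, the quotient means $f'(a_i)$.

*The factorization.* From (6),

$$\frac{f(a_i)-f(a_j)}{a_i-a_j}=c+\int\frac{s^2-a_ia_j}{(a_i^2+s^2)(a_j^2+s^2)}\,d\mu,\qquad
\frac{f(a_i)}{a_i}=c+\int\frac{s^2+a_i^2}{(a_i^2+s^2)^2}\,d\mu . \tag{10}$$

The first identity writes $M=M^+-M^-$ with both terms positive semidefinite. Here $M^-$ collects the part with numerator $a_ia_j$. The second identity says that $M^+_{ii}+M^-_{ii}=1$.

Decomposing $M^\pm$ into rank-one matrices, we obtain finitely many real diagonal matrices $D_l$ such that

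$$M\circ U=\sum_l\pm D_lUD_l,\qquad\sum_lD_l^2=1 .$$

Let $z_j$ be orthonormal eigenvectors of $U$, with eigenvalues $u_j$. For any orthonormal basis $y_i$,

$$|y_i\cdot(M\circ U)y_i|\le\sum_j\Theta_{ij}|u_j|,\qquad\Theta_{ij}=\sum_l(z_j\cdot D_ly_i)^2 .$$

The matrix $\Theta$ is doubly stochastic, because $\sum_lD_l^2=1$. Jensen's inequality then gives

$$\sum_i\psi\left(|y_i\cdot(M\circ U)y_i|\right)\le\sum_j\psi(|u_j|). \tag{11}$$

*The integration.* Join $\Omega_0$ to $\Omega_1$ by the path

$$\Omega_\tau=\Omega_0^{1/2}\left(\Omega_0^{-1/2}\Omega_1\Omega_0^{-1/2}\right)^\tau\Omega_0^{1/2},\qquad0\le\tau\le1 .$$

For every $\tau$, the eigenvalues of $\Omega_\tau^{-1}\dot\Omega_\tau$ are the numbers $u_j(\Omega_0,\Omega_1)$.

Put $\mathcal F_\tau=\mathcal F(\Omega_\tau)$. Rellich's theorem states that an analytic one-parameter family of symmetric matrices has analytic eigenvalues and analytic orthonormal eigenvectors [22]. Applied to $\mathcal F_0^{-1/2}\mathcal F_\tau\mathcal F_0^{-1/2}$, it provides analytic $w_i(\tau)$ and $e_i(\tau)$ with

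$$\mathcal F_\tau e_i=e^{w_i}\mathcal F_0e_i,\qquad e_i\cdot\mathcal F_\tau e_j=\delta_{ij},\qquad w_i(0)=0 .$$

Differentiation gives

$$\dot w_i=e_i\cdot\dot{\mathcal F}_\tau e_i=y_i\cdot(M\circ U)y_i,$$

where the vectors $y_i=|f(a)|^{1/2}Re_i$ are orthonormal. By Jensen's inequality and (11),

$$\sum_i\psi(|w_i(1)|)\le\int_0^1\sum_i\psi(|\dot w_i|)\,d\tau\le\sum_j\psi\left(|u_j(\Omega_0,\Omega_1)|\right).$$

This is (9). ∎

### 3.3 Purification

We now prove Theorem 2.1. Subtracting a constant, we may assume $\psi(0)=0$.

First let $G'=G$. Add a second copy of the lattice, and define

$$\Gamma=\begin{pmatrix}G&-\sqrt{G^2-1}\\-\sqrt{G^2-1}&G\end{pmatrix},\qquad\hat\Omega=\Gamma\,(\Omega\oplus\Omega),\qquad\sigma=1\oplus(-1).$$

The matrix $\Gamma$ is positive definite, commutes with $\Omega\oplus\Omega$, and satisfies $\Gamma^{-1}=\sigma\Gamma\sigma$. The upper left blocks of $\hat\Omega^{-1}/2$ and $\hat\Omega/2$ are therefore the matrices (2). So $\rho(\hat\Omega,1)$ is a purification of $\rho(\Omega,G)$.

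The matrix $\sigma\Gamma$ squares to the identity and commutes with $\Omega\oplus\Omega$. Since $f$ is odd,

$$\mathcal F(\hat\Omega)=\Gamma\,\big(f(\Omega)\oplus f(\Omega)\big).$$

This is the frequency matrix of the corresponding purification of $\rho(f(\Omega),G)$.

Let $Z$ equal $+1$ on the region $A$ of the first copy and $-1$ on all other sites. It commutes with $\sigma$, so $\mathcal F(Z\hat\Omega Z)=Z\mathcal F(\hat\Omega)Z$. Apply Lemma 3.2 to the pair $(\hat\Omega,Z\hat\Omega Z)$ and to the function $u\mapsto\psi(u/4)$. By Lemma 3.1, the result is (7).

Finally, lower $G$ to $G'$ while keeping $f(\Omega)$ fixed. Both $X_A$ and $P_A$ decrease in the matrix order. The product $X_AP_A$ is similar to both $X_A^{1/2}P_AX_A^{1/2}$ and $P_A^{1/2}X_AP_A^{1/2}$. Lowering one factor at a time, we see that none of its ordered eigenvalues increases. This proves (7) in general, and Lemma 1.1 gives the statement about entropies. ∎

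## 4. The mass flow

In this section the field is in its ground state, the lattice is finite, and $t=m^2$.

### 4.1 Rate of the flow

Zamolodchikov's function decreases at a rate given by a positive quadratic form. The entropy of an arbitrary region obeys a formula of the same kind.

**Theorem 4.1 (Rate).** *Let $\Lambda^2$ be an upper bound on the eigenvalues of $K$. For $\alpha\in[1/2,\infty]$, the product $(\Lambda^2+m^2)\,S_\alpha(A)$ is non-increasing in $m^2$. In particular, $S_\alpha(A)$ decreases strictly as long as it is non-zero.*

*Proof.* Let $\tilde\Omega=Z\Omega Z$. Both matrices solve the same equation: $\dot\Omega=\frac12\Omega^{-1}$ and $\dot{\tilde\Omega}=\frac12\tilde\Omega^{-1}$. Choose analytic $u_i(t)$ and $e_i(t)$ with $\tilde\Omega e_i=e^{u_i}\Omega e_i$ and $e_i\cdot\Omega e_j=\delta_{ij}$. Then

$$\Omega^{-1}=\sum_je_je_j^T,\qquad\tilde\Omega^{-1}=\sum_je^{-u_j}e_je_j^T .$$

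With $g_{ij}=e_i\cdot e_j$, we find

$$\dot u_i=e^{-u_i}\,e_i\cdot\dot{\tilde\Omega}e_i-e_i\cdot\dot\Omega e_i=-\frac12\sum_jg_{ij}^2\left(1-e^{-u_i-u_j}\right).$$

For a smooth even convex $\varphi$ with $\varphi(0)=0$, symmetrizing in $i$ and $j$ gives

$$\frac{d}{dt}\sum_i\varphi(u_i)=-\frac14\sum_{i,j}g_{ij}^2\left[\varphi'(u_i)+\varphi'(u_j)\right]\left(1-e^{-u_i-u_j}\right). \tag{12}$$

Since $\varphi'$ is odd and non-decreasing, both factors after $g_{ij}^2$ have the sign of $u_i+u_j$, or vanish. So every term of the double sum is non-negative, and we keep only those with $i=j$.

Both $\Omega$ and $\tilde\Omega$ are at most $\sqrt{\Lambda^2+t}$. Hence $g_{ii}^2\ge\max(1,e^{2u_i})/(\Lambda^2+t)$, and

$$\frac d{dt}\sum_i\varphi(u_i)\le-\frac{\sum_i|\varphi'(u_i)|\left(e^{2|u_i|}-1\right)}{2(\Lambda^2+t)}\le-\frac{\sum_i\varphi(u_i)}{\Lambda^2+t}.$$

The last step uses $e^{2|u|}-1\ge2|u|$ and $u\varphi'(u)\ge\varphi(u)$. Thus $(\Lambda^2+t)\sum_i\varphi(u_i)$ is non-increasing. Approximating $s_\alpha(|u|/4)$ by such functions $\varphi$ and using (8) finishes the proof. ∎

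The power of $\Lambda^2+m^2$ cannot be raised. For two oscillators with $K$-eigenvalues $\Lambda^2$ and $\Lambda^2-\epsilon$, we have $S_{1/2}=\epsilon/[4(\Lambda^2+m^2)]+O(\epsilon^2)$.

### 4.2 The threshold at order one half

The restriction $\alpha\ge1/2$ cannot be removed, even for the nearest-neighbour field.

**Theorem 4.2 (Threshold).** *Let $K$ be the Laplacian of the periodic lattice $\mathbb Z_L^d$, with $d\ge2$ and $L$ a sufficiently large multiple of 8. Let $A$ consist of the sites $v$ with $v_1+2v_2\equiv0$ or $1\pmod4$. There is a mass $m_*>0$ such that, for every $\alpha\in(0,1/2)$, the entropy $S_\alpha(A)$ is strictly larger at all masses slightly above $m_*$ than at $m_*$.*

*Proof.* We find a mode whose squeezing parameter passes through zero.

Let $k=(\pi/4,k_2,0,\dots,0)$ be an allowed momentum, and put $b=2\cos k_2$. For $a=0,1,2,3$, let $\eta_a(v)$ equal $e^{ik\cdot v}$ when $v_1+2v_2\equiv a\pmod4$, and zero otherwise. The span $\mathcal E$ of these four vectors is invariant under $Z$.

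The space $\mathcal E$ is also spanned by the plane waves $\sum_ai^{ja}\eta_a$, for $j=0,1,2,3$. These are eigenvectors of $K$, with eigenvalues

$$\kappa_0=4-\sqrt2-b,\quad\kappa_1=4+\sqrt2+b,\quad\kappa_2=4+\sqrt2-b,\quad\kappa_3=4-\sqrt2+b .$$

For $0<b<\sqrt2$ they are ordered as $\kappa_0<\kappa_3<\kappa_2<\kappa_1$. Let $\omega_j=\sqrt{\kappa_j+t}$.

On $\mathcal E$ the matrix elements of $\Omega$ are $\Omega_{aa'}=\frac14\sum_j\omega_ji^{j(a-a')}$. The block with rows $0,1$ and columns $2,3$ has a determinant $\Delta$ given by

$$\begin{aligned}16\Delta&=(\omega_0-\omega_1+\omega_2-\omega_3)^2-(\omega_0-\omega_2)^2-(\omega_1-\omega_3)^2\\&=2(\omega_3-\omega_0)(\omega_1-\omega_2)(1-\mathcal R),\end{aligned}$$

where

$$\mathcal R(t)=\frac{(\omega_1-\omega_0)(\omega_2-\omega_3)}{(\omega_3-\omega_0)(\omega_1-\omega_2)} .$$

Using $\frac d{dt}\log|\omega_j-\omega_l|=-1/(2\omega_j\omega_l)$, we obtain

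$$\frac{d\log\mathcal R}{dt}=\frac12\left(\frac1{\omega_0}-\frac1{\omega_2}\right)\left(\frac1{\omega_3}-\frac1{\omega_1}\right)>0,\qquad\mathcal R(\infty)=\frac{2-b^2}{b^2}.$$

For $b=1$ it follows that $\mathcal R(1)<\mathcal R(\infty)=1$. By continuity, $\mathcal R(1)<1<\mathcal R(\infty)$ for all $b$ in some interval $(1-\delta,1)$. For large $L$, an allowed $k_2$ puts $b$ in this interval. Then $\Delta$ has a simple zero at some $t_*>1$.

The matrix $T$ of (4) is a direct sum of its parts in $\mathcal E$ and $\mathcal E^\perp$. In each part the ordered squeezing parameters are Lipschitz functions of $t$ near $t_*$. The singular values of $T$ are less than 1, so the smaller one in $\mathcal E$ is at least the modulus of the determinant of that part. Hence one squeezing parameter vanishes at $t_*$ and is at least a constant times $|t-t_*|$ nearby.

For $\alpha<1$ we have $s_\alpha(r)\sim r^{2\alpha}/(1-\alpha)$ as $r\to0$. So this mode adds at least $c_1|t-t_*|^{2\alpha}$ to the entropy, with $c_1>0$. Other modes that vanish at $t_*$ add non-negative amounts. The remaining modes change the entropy by $O(|t-t_*|)$. Since $2\alpha<1$, the positive term dominates. ∎

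Fine-grained loss would make every $S_\alpha$ non-increasing, so it fails for general regions of a free scalar field. The ordering that holds for all regions is (7), which concerns the squeezing parameters. Theorem 4.2 does not concern the balls studied in [12].

### 4.3 Separated regions

Entropies diverge when the cutoff is removed, whereas the mutual information of separated regions is expected to stay finite. For disjoint regions, put

$$I_\alpha(A:B)=S_\alpha(A)+S_\alpha(B)-S_\alpha(A\cup B).$$

For integer $\alpha\ge2$ we can treat this quantity, and we can let the mass depend on the position. The proof combines the replica factorization reviewed in [3] with a random walk expansion in the manner of [23].

**Theorem 4.3 (Mutual information).** *Let $K>0$ have non-positive off-diagonal entries, as for a lattice Laplacian with a mass term. Let $V\ge0$ be diagonal, and let $\Omega=(K+V)^{1/2}$. For every integer $\alpha\ge2$ and all disjoint regions, $I_\alpha(A:B)$ is non-negative and non-increasing in each entry of $V$.*

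*Proof.* Put $\gamma_j=|\cos(\pi j/\alpha)|$. Factorizing $\cosh^{2\alpha}r-\sinh^{2\alpha}r$ over the roots of unity gives

$$s_\alpha(r)=\frac1{2(\alpha-1)}\sum_{j=1}^{\alpha-1}\log\frac{1-\gamma_j^2\tanh^22r}{1-\tanh^22r}.$$

Let $\Omega^{(\gamma)}$ be $\Omega$ with the blocks between $A$ and $\bar A$ multiplied by $\gamma$. Its determinant is $\det\Omega_A\det\Omega_{\bar A}\det(1-\gamma^2TT^T)$. Therefore

$$S_\alpha(A)=\frac1{2(\alpha-1)}\sum_{j=1}^{\alpha-1}\log\frac{\det\Omega^{(\gamma_j)}}{\det\Omega}. \tag{13}$$

Fix $c$ with $c^2>\|K+V\|$ on the range of $V$ being compared, and let $Q=1-(K+V)/c^2$. Then $\Omega=c(1-W)$, where $W=1-\sqrt{1-Q}$ is a power series in $Q$ with positive coefficients. The entries of $W$ are thus non-negative and non-increasing in $V$, and $\|W\|<1$.

Expand each determinant in (13) using $\log\det(1-W)=-\sum_{\ell\ge1}\operatorname{Tr}W^\ell/\ell$. This gives a convergent sum over closed walks $\xi$:

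$$S_\alpha(A)=\frac1{2(\alpha-1)}\sum_{j=1}^{\alpha-1}\sum_\xi w(\xi)\left(1-\gamma_j^{N_A(\xi)}\right).$$

The weight $w(\xi)$ is the product of the entries of $W$ along the walk, divided by its length. The integer $N_A(\xi)$ counts the steps between $A$ and $\bar A$, and $0^0=1$.

Since $N_{A\cup B}\le N_A+N_B$, we have

$$1-\gamma^{N_{A\cup B}}\le\left(1-\gamma^{N_A}\right)+\left(1-\gamma^{N_B}\right),\qquad0\le\gamma\le1 .$$

So $I_\alpha(A:B)$ is a combination of the weights $w(\xi)$ with non-negative coefficients that do not depend on $V$. Each weight is non-negative and non-increasing in $V$. ∎

In a continuum limit, dilating both regions by $\lambda$ is equivalent to replacing $m$ by $\lambda m$. So whenever that limit exists, $I_\alpha(\lambda A:\lambda B)$ is a cutoff-independent function that does not increase with the scale. This holds for any two shapes in any dimension. We do not prove the existence of the limit here.

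### 4.4 The O(N) model

The monotonicity extends to an interacting theory, at leading order in the number of components. Let $K$ be the Laplacian of a periodic lattice with $n$ sites, and consider

$$H_N=\frac12\sum_{a=1}^N\left(p_a\cdot p_a+x_a\cdot(K+\tau)x_a\right)+\frac g{4N}\sum_v\Phi_v^2,\qquad\Phi_v=\sum_{a=1}^Nx_{a,v}^2,$$

with $g>0$ and $\tau\in\mathbb R$.

**Corollary 4.4 (Interacting flow).** *For every region $A$, the ground-state von Neumann entropy divided by $N$ converges as $N\to\infty$. The limit is non-increasing in $\tau$ and in $g$.*

*Proof.* Let $\chi(t)=\frac1{2n}\operatorname{Tr}(K+t)^{-1/2}$, the variance of the free field at one site. It decreases from $\infty$ to 0 on $t>0$. The gap equation $t=\tau+g\chi(t)$ therefore has a unique positive solution, which increases with $\tau$ and with $g$.

Let $h$ be the Hamiltonian (1) with $m^2=t$, shifted to have ground-state energy zero. Up to a constant,

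$$H_N=\sum_ah_a+\frac g{4N}\sum_v(\Phi_v-N\chi)^2 .$$

In the product of free ground states, this expression has expectation $gn\chi^2/2$. The true ground state is unique, hence symmetric in the components. Its one-component marginal $\rho$ thus satisfies $\operatorname{Tr}\rho h\le gn\chi^2/(2N)$.

It follows that $\rho$ converges in trace norm to the free ground state, with bounded energy. For finitely many oscillators, the entropy is continuous on sets of bounded energy [24]. So $S(\rho)\to0$, while $S(\rho_A)$ and $S(\rho_{\bar A})$ both tend to the free entanglement entropy at $m^2=t$.

Let $S^{(N)}$ be the entropy of all $N$ components in $A$. The global state is pure, so $-S^{(N)}$ is the conditional entropy of $A$ given $\bar A$. Subadditivity of the conditional entropy and of the entropy gives

$$S(\rho_{\bar A})-S(\rho)\le S^{(N)}/N\le S(\rho_A).$$

Hence $S^{(N)}/N$ tends to the free entropy at $m^2=t$, and Corollary 2.2 applies. ∎

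### 4.5 Comments

Corollary 2.2 has no general fermionic counterpart. Consider a ring of four sites with one-particle Hamiltonian

$$\begin{pmatrix}m&D\\D&-m\end{pmatrix},\qquad D=\begin{pmatrix}2&1\\1&2\end{pmatrix},$$

and let $A$ contain the first site of each block. At $m=0$ the sign of this matrix does not connect $A$ to $\bar A$, so the ground state is a product. For $m>0$ its diagonal blocks $\pm m(D^2+m^2)^{-1/2}$ do connect them, so the ground state is entangled.

The theorems above compare entropies at a fixed cutoff, for Gaussian theories and for the large-$N$ limit. They do not order the universal terms of general interacting fixed points, as the results of [6–8] do in low dimensions. Within their class they need no assumption on the region, the dimension or Lorentz invariance. We leave open the interacting theory at finite $N$, and the von Neumann mutual information of separated regions.
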